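# The Lancaster problem for the Meixner class: classification in higher dimensions and the hyperbolic secant conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Lancaster sequences of the negative multinomial, negative multinomial–gamma–Gaussian and hyperbolic laws in every dimension $d\ge2$. For all these laws the extreme points are the same one-parameter family of ratios of Tricomi functions. This completes the solution of the Lancaster problem, with eigenvalues indexed by degree, for the multivariate Meixner class. In dimension one we disprove the conjecture of Lai, Vere-Jones and Letac on the hyperbolic secant laws. Apart from the two trivial ones, none of the conjectured extreme points is extreme, and the true set of extreme points is infinite-dimensional. We also answer a question of Griffiths.

## 1. Introduction

Let $\mu$ be a probability law on $\mathbb R^d$ with exponential moments. Let $\mathcal H_n$ be the space of polynomials of degree at most $n$ that are orthogonal in $L^2(\mu)$ to all polynomials of lower degree. A sequence $\rho=(\rho_n)_{n\ge0}$ is a *Lancaster sequence* if there are random vectors $X,Y$, both with law $\mu$, such that
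$$\mathbb E[f(Y)\mid X]=\rho_nf(X)\qquad(f\in\mathcal H_n,\ n\ge0).$$
Equivalently, $\rho$ is the eigenvalue sequence of a reversible Markov kernel with these eigenfunctions. The set $\mathcal L(\mu)$ of Lancaster sequences is convex, compact for pointwise convergence, and closed under products. The *Lancaster problem* is to find its extreme points. For $d\ge2$ this is the basis-free form of the problem studied in [3, 10].

### Known results

The classical setting is the one-dimensional Meixner class.

* For the Gaussian law the extreme points are $(z^n)$, $|z|\le1$ [19].
* For the gamma, Poisson and negative binomial laws they are $(z^n)$, $0\le z\le1$ [8, 11, 18].
* The binomial case was solved by Eagleson [6].

The hyperbolic family has remained open. Let $\mu_q$ be the hyperbolic secant law with Laplace transform $(\cos s)^{-q}$, $q>0$. Lai and Vere-Jones [14] showed that nontrivial geometric sequences do not occur. Eagleson's construction by random elements in common [5] gives the Lancaster sequences
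$$\rho_n=(a)_n/(q)_n,\qquad 0\le a\le q.\tag{1}$$
Lai and Vere-Jones (for $q=1$) and Letac [15, §3] (for all $q$) conjectured that each sequence (1) is extreme, and that there are no other extreme points. The second assertion should be read modulo the symmetry $\rho_n\mapsto(-1)^n\rho_n$.

In $\mathbb R^d$ the Meixner class consists of the $2d+4$ types of simple quadratic exponential families found by Casalis [2]. For the $d+1$ Poisson–Gaussian types the extreme points are geometric, by tensor products and the argument of Lemma 6 below. The multinomial type was settled by Diaconis and Griffiths [3]. Up to affine maps, the remaining $d+2$ types have Laplace transform $D(s)^{-q}$, where $q>0$ and

$$\begin{aligned}
\text{(I)}\quad&D(s)=1-\sum_{i\le d}\theta_i(e^{s_i}-1),\\
\text{(II)}\quad&D(s)=1-\sum_{i\le k}\theta_i(e^{s_i}-1)-s_{k+1}-\tfrac12\sum_{i>k+1}s_i^2\qquad(0\le k<d),\\
\text{(III)}\quad&D(s)=(1+|\theta|)\frac{\cos(s_d+\phi)}{\cos\phi}-\sum_{i<d}\theta_ie^{s_i}\qquad(|\phi|<\pi/2).
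\end{aligned}$$

Here $\theta_i>0$ and $|\theta|=\sum\theta_i$. Type (I) is the negative multinomial law, and $\mu_q$ is type (III) with $d=1$, $\phi=0$.

Koudou and Pommeret [12] extended Eagleson's construction to these laws. For type (I), Griffiths [9, Theorem 5] gave a necessary condition and a sufficient condition, and left the gap between them open. To my knowledge, no classification was known for any of these types when $d\ge2$.

### New results

Let $U$ be Tricomi's confluent hypergeometric function. For $0<r<\infty$ put
$$I_n(r)=\int_0^1\frac{z^{n+q-1}}{1-z}\,e^{-rz/(1-z)}\,dz=\Gamma(n+q)\,U(n+q,1,r),\qquad \tau_n(r)=\frac{I_n(r)}{I_0(r)}.$$
Thus $\tau(r)$ is the moment sequence of a probability measure $\nu_r$ on $[0,1]$. The family extends continuously to $[0,\infty]$ by $\nu_0=\delta_1$ and $\nu_\infty=\delta_0$, and $\tau_1(r)$ is strictly decreasing.

**Theorem 1.** *Let $\mu$ be of type (I), (II) or (III).*

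*(a) In every dimension, $\tau(r)\in\mathcal L(\mu)$ for all $r\in[0,\infty]$.*

*(b) If $d\ge2$, then $\rho\in\mathcal L(\mu)$ if and only if*
$$\rho_n=\int_{[0,\infty]}\tau_n(r)\,M(dr)$$
*for a probability measure $M$. This measure is unique, so the extreme points are exactly the $\tau(r)$.*

By Bernstein's theorem, (b) says that $\rho$ is the moment sequence of a probability measure on $[0,1]$ whose restriction to $(0,1)$ has density $z^{q-1}(1-z)^{-1}h(z/(1-z))$, with $h$ completely monotone.

**Corollary 2 (continuous time).** *Let $d\ge2$, and extend $R_n=(1-\tau_n)/(1-\tau_1)$ continuously to $[0,\infty]$. Then $(e^{-t\lambda_n})_n\in\mathcal L(\mu)$ for all $t>0$ if and only if $\lambda_n=\int R_n\,d\Lambda$ for a finite positive measure $\Lambda$ on $[0,\infty]$. In particular,*
$$\lambda_n\le\lambda_1\sum_{k<n}\frac q{q+k},$$
*and this logarithmic bound is attained.*

**Theorem 3.** *Let $q>0$, and let $p_n$ be the orthonormal polynomials of $\mu_q$.*

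*(a) No sequence (1) with $0<a<q$ is extreme in $\mathcal L(\mu_q)$.*

*(b) For $0<r<\infty$ the sequence $\tau(r)$ is extreme, and for real $x,y$,*
$$\sum_{n\ge0}I_n(r)p_n(x)p_n(y)=2^{-q}\Gamma(q)\left|U\Big(\frac{q+ix}2,\,1+\frac{i(x-y)}2,\,\frac r2\Big)\right|^2.\tag2$$

*(c) For every such $r$ and every $N$, the set of extreme points contains a homeomorphic copy of $[-1,1]^N$ centred at $\tau(r)$. Moreover, $\mathcal L(\mu_q)$ is not a simplex.*

So both halves of the conjecture are false, and no Euclidean parameter space of finite dimension describes the extreme points.

Theorem 4, in Section 6, shows that Griffiths's sufficient condition is not necessary. We do not list all extreme points in the one-dimensional hyperbolic case, and we do not classify eigenvalues that depend on a full multi-index.

## 2. Laplace transforms of Lancaster pairs

Throughout, $\mu$ is of type (I), (II) or (III). The two lemmas of this section use standard ideas, from [5, 16] and from [19, 20] respectively.

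For a probability measure $\nu$ on $[0,1]$ and $A,B,C>0$, define
$$\Phi_\nu(A,B,C)=\int\big(zA+(1-z)BC\big)^{-q}\,\nu(dz).$$
This function has the homogeneity
$$\Phi_\nu(bcA,bB,cC)=(bc)^{-q}\Phi_\nu(A,B,C)\qquad(b,c>0).\tag3$$

**Lemma 5.** *A pair $(X,Y)$ has margins $\mu$ and Lancaster sequence $\rho_n=\int z^n\,d\nu$ if and only if, near the origin,*
$$\mathbb E\,e^{s\cdot X+t\cdot Y}=\Phi_\nu\big(D(s+t),D(s),D(t)\big).\tag4$$

*Proof.* By inspection, the span of $D,\partial_1D,\dots,\partial_dD$ is closed under differentiation, and hence under translation. So $D(s+t)$ is a bilinear form in $(D,\nabla D)(s)$ and $(D,\nabla D)(t)$.

Put $m(s)=\nabla D(0)-\nabla D(s)/D(s)$. This is a local coordinate at $0$, since its Jacobian there is $\operatorname{Cov}(\mu)/q$. The function
$$\ell(s,t)=1-\frac{D(s+t)}{D(s)D(t)}$$
is affine in each of $m(s)$ and $m(t)$, and vanishes when $s=0$ or $t=0$. It is therefore bilinear in $m(s),m(t)$.

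Expand $D(s)^qe^{s\cdot x}=\sum_{\mathbf n}Q_{\mathbf n}(x)m(s)^{\mathbf n}$. The $Q_{\mathbf n}$ with $|\mathbf n|\le n$ form a basis of the polynomials of degree at most $n$. For any pair with margins $\mu$,
$$(D(s)D(t))^q\,\mathbb E\,e^{s\cdot X+t\cdot Y}=\sum_{\mathbf n,\mathbf k}\mathbb E[Q_{\mathbf n}(X)Q_{\mathbf k}(Y)]\,m(s)^{\mathbf n}m(t)^{\mathbf k}.$$
For $X=Y$ the left side is $(1-\ell)^{-q}=\sum_n (q)_n\ell^n/n!$. Hence the $Q_{\mathbf n}$ with $|\mathbf n|=n$ span $\mathcal H_n$.

Equation (4) forces both margins to be $\mu$, and says that the left side equals $\sum_n\rho_n(q)_n\ell^n/n!$. This is equivalent to $\mathbb E[g(X)f(Y)]=\rho_n\int gf\,d\mu$ for all polynomials $g$ and all $f\in\mathcal H_n$. Polynomials are dense in $L^2(\mu)$, so the lemma follows. ∎

**Lemma 6.** *Every $\rho\in\mathcal L(\mu)$ is the moment sequence of a probability measure $\nu$ on $[-1,1]$. If $d\ge2$, then $\nu$ is carried by $[0,1]$.*

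*Proof.* For almost every $x$, $\mathbb E[Y_1^n\mid X=x]$ equals $\rho_nx_1^n$ plus a polynomial of degree less than $n$. The support of $\mu$ is a product set, so we may let $x_1\to+\infty$ through such points with the other coordinates bounded. The conditional moments of $Y_1/x_1$ converge to $\rho_n$. A weak limit $\nu$ has these moments, and $|\rho_n|\le1$ confines it to $[-1,1]$. If $d\ge2$, then $Y_1\ge0$. ∎

## 3. Existence: proof of Theorem 1(a)

The values $r=0$ and $r=\infty$ correspond to $X=Y$ and to independence. For $0<r<\infty$ we use the identity
$$\int_0^\infty\!\!\int_0^\infty(uv)^{q-1}e^{-Auv/r-Bu-Cv}\,du\,dv=\Gamma(q)\,r^qI_0(r)\,\Phi_{\nu_r}(A,B,C).\tag5$$
To prove it, integrate in $v$ and substitute $u=rz/(B(1-z))$.

**Types (I) and (II).** Here $1-D$ is the Laplace exponent of a Lévy process with Poisson, drift and Brownian coordinates. Let $Z,Z',Z''$ be independent copies of it. Independently, choose $(u,v)$ with density proportional to $(uv)^{q-1}e^{-u-v-uv/r}$, and put
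$$X=Z(uv/r)+Z'(u),\qquad Y=Z(uv/r)+Z''(v).$$
By (5), this pair satisfies (4) with $\nu=\nu_r$.

**Type (III).** For real $s$,
$$D(is)=\tfrac12(\omega e^{s_d}+\bar\omega e^{-s_d})-\chi(s),\qquad \omega=\frac{(1+|\theta|)e^{-i\phi}}{\cos\phi},\qquad\chi(s)=\sum_{j<d}\theta_je^{is_j}.$$
In particular $\operatorname{Re}D(is)\ge1$. Put $(A,B,C)=(D(is+it),D(is),D(it))$ in the left side of (5), and expand the exponentials that contain $\chi$. The result is the absolutely convergent series
$$\sum_{j,k,l\ge0}\frac{\chi(s+t)^j\chi(s)^k\chi(t)^l}{r^j\,j!\,k!\,l!}\iint f_{jkl}(ue^{s_d},ve^{t_d})\,\overline{f_{jkl}(ue^{-s_d},ve^{-t_d})}\,\frac{du\,dv}{uv},\tag6$$
where
$$f_{jkl}(u,v)=u^{(q+j+k)/2}\,v^{(q+j+l)/2}\,e^{-\omega(u+v+uv/r)/2}.$$

Each integral is an autocorrelation on the multiplicative group $(0,\infty)^2$, so it is positive definite in $(s,t)$. The factors $\chi$ are positive definite too. Thus (6) is continuous and positive definite. By Bochner's theorem it is a multiple of the characteristic function of a pair $(X,Y)$. It is analytic near $0$, so this pair satisfies (4) with $\nu=\nu_r$. ∎

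**Proof of Theorem 3(a).** For $0<a<q$, Fubini's theorem gives
$$\frac{(a)_n}{(q)_n}=\frac{\Gamma(q)}{\Gamma(a)\Gamma(q-a)^2}\int_0^\infty\tau_n(r)\,I_0(r)\,r^{q-a-1}\,dr .$$
Splitting the integral at $r=1$ writes (1) as a proper convex combination of two Lancaster sequences. They differ because $\tau_1$ is strictly decreasing. ∎

## 4. Classification: proof of Theorem 1(b)

Mixtures of the $\tau(r)$ belong to $\mathcal L(\mu)$ by part (a). Conversely, let $d\ge2$ and $\rho\in\mathcal L(\mu)$. Take $\nu$ from Lemma 6, and write $\Phi=\Phi_\nu$. We show that $\Phi$ is itself a Laplace transform in three variables, and then use (3) to identify it.

Let $\Theta=\{D>0\}$, intersected with the strip $|s_d+\phi|<\pi/2$ in type (III). This set is open and convex, by concavity of $D$. The right side of (4) is real-analytic on the convex set $\{(s,t):s,t,s+t\in\Theta\}$. The Laplace transform of a positive measure is singular at its abscissa of convergence. Applying this along rays shows that (4) holds on the whole of that set.

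We use two further standard facts.

* **(L1)** If Laplace transforms of positive measures converge pointwise on $(0,\infty)^k$ to a finite limit, then the limit is the Laplace transform $\int e^{-a\cdot x}\pi(dx)$ of a positive measure. If it is bounded on $[1,\infty)^k$, then $\pi$ is carried by $[0,\infty)^k$.
* **(L2)** A function on $(0,\infty)^k$ is the Laplace transform of a positive measure on $[0,\infty)^k$ if and only if it is completely monotone. This is the multivariate Bernstein theorem.

### Step 1: $\Phi$ is completely monotone on $(0,\infty)^3$

Set all but the first two coordinates of $s$ and $t$ equal to zero.

*Type (II) with $k=0$.* Now $D(s)=1-s_1-s_2^2/2$, so
$$D(s+t)=D(s)+D(t)-1-s_2t_2.$$
Take
$$s=\big(1-B-R^2/2,\ R\big),\qquad t=\big(1-C,\ (B+C-1-A)/R\big).$$
These are affine in $(A,B,C)$, so the left side of (4) is a Laplace transform in $(A,B,C)$. As $R\to\infty$,
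$$(D(s+t),D(s),D(t))\to(A,B,C).$$
Since $\Phi\le1$ on $[1,\infty)^3$, the claim follows from (L1).

*All other cases.* The first coordinate takes values in $\{0,1,2,\dots\}$, and $D(s)=\Delta(s_2)-\theta_1e^{s_1}$. Here $\Delta(0)=1+\theta_1$, and $\Delta$ has a first positive zero $s_*$, at which $\delta:=-\Delta'(s_*)>0$.

Suppose that $s_2$ and $s_2+t_2$ lie in $(0,s_*)$, that $|t_2|$ is small, and that $y=e^{t_1}<1/2$. Letting $s_1\to-\infty$ in (4) gives
$$\mathbb E\big[1_{\{X_1=0\}}\,y^{Y_1}e^{s_2X_2+t_2Y_2}\big]=\Phi\big(\Delta(s_2+t_2),\Delta(s_2),\Delta(t_2)-\theta_1y\big).$$
Put $\Phi_j=(-\partial_C)^j\Phi$. Comparing coefficients of $y^j$ gives
$$\mathbb E\big[1_{\{X_1=0,\,Y_1=j\}}\,e^{s_2X_2+t_2Y_2}\big]=\frac{\theta_1^j}{j!}\,\Phi_j\big(\Delta(s_2+t_2),\Delta(s_2),\Delta(t_2)\big).$$

Take $s_2=s_*-\varepsilon B$ and $t_2=\varepsilon(B-A)$, and multiply by $(\varepsilon\delta)^q$. The left side is a Laplace transform in $(A,B)$. By (3), the right side tends to $\theta_1^j\Phi_j(A,B,1+\theta_1)/j!$ as $\varepsilon\to0$.

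We also have $0\le\Phi_j\le(q)_jC^{-j}\Phi$. So (L1) shows that $\Phi_j(\cdot,\cdot,1+\theta_1)$ is completely monotone. By (3), so is $\Phi_j(\cdot,\cdot,C)$ for every $C>0$. Since $j$ is arbitrary, the claim follows.

### Step 2: decomposition into orbits

By (L2),
$$\Phi(A,B,C)=\int e^{-Aw-Bu-Cv}\,\pi(dw,du,dv)$$
for a unique locally finite positive measure $\pi$ on $[0,\infty)^3$. Put $g_{b,c}(w,u,v)=(bcw,bu,cv)$. By (3) and uniqueness,
$$\pi(g_{b,c}E)=(bc)^q\pi(E).$$
We examine each face of the octant, using uniqueness of Haar measure.

* The set $\{w=v=0\}$ is fixed pointwise by $g_{1,c}$, so it is null. So is $\{w=u=0\}$.
* On $\{v=0;\ w,u>0\}$, the measure $\pi$ is a multiple of $w^{q-1}u^{-1}dw\,du$. Local finiteness near $u=0$ forces the multiple to be zero. The same holds with $u$ and $v$ exchanged.
* On $\{u=v=0;\ w>0\}$, it is a multiple of $w^{q-1}dw$. This contributes a multiple of $A^{-q}=\Phi_{\nu_0}$.
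* On $\{w=0;\ u,v>0\}$, it is a multiple of $(uv)^{q-1}du\,dv$. This contributes a multiple of $(BC)^{-q}=\Phi_{\nu_\infty}$.
* On the open octant, use the coordinates $u,v$ and $r=uv/w$. The group fixes $r$ and dilates $u,v$. Hence $\pi=(uv)^{q-1}du\,dv\,M_0(dr)$ for a positive measure $M_0$. By (5), this contributes $\int\Phi_{\nu_r}\,\Gamma(q)r^qI_0(r)\,M_0(dr)$.

Therefore $\Phi=\int\Phi_{\nu_r}\,M(dr)$ for a positive measure $M$ on $[0,\infty]$. Evaluating at $(1,1,1)$ shows that $M$ has mass one. Differentiating in $A$ at that point gives $\rho_n=\int\tau_n\,dM$. Finally, $\rho$ determines $\Phi$ and hence $\pi$, and any representing measure $M$ is read off from $\pi$ as above. So $M$ is unique. ∎

**Proof of Corollary 2.** For $0\le r<\infty$, $R_n(r)$ is the mean of $1+z+\dots+z^{n-1}$ under the density proportional to $z^{q-1}e^{-rz/(1-z)}$. So $R_n$ is continuous and nonincreasing on $[0,\infty]$, with $R_1=1$ and $R_n(0)=\sum_{k<n}q/(q+k)$.

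If $e^{-t\lambda_n}=\int\tau_n\,dM_t$, then
$$\frac{1-e^{-t\lambda_n}}t=\int R_n\,d\Lambda_t,\qquad\Lambda_t=t^{-1}(1-\tau_1)M_t.$$
The mass of $\Lambda_t$ is at most $\lambda_1$. A weak limit point as $t\to0$ gives $\Lambda$.

Conversely, $e^{-c(1-\tau(r))}$ is a Poisson mixture of powers of $\tau(r)$, so it lies in $\mathcal L(\mu)$ for $c\ge0$. Products and limits give every $\Lambda$. The bound follows from $R_n\le R_n(0)$, with equality for $\Lambda=\delta_0$. ∎

## 5. The hyperbolic secant law: proof of Theorem 3(b) and (c)

The kernel (2) has infinitely many zeros on the line $y=-x$, and we show that they force it to be extreme. We then move finitely many of these zeros while keeping the kernel nonnegative on the whole plane.

### 5.1 The bilinear formula

Put $\alpha=(q+ix)/2$ and $\beta=(q+iy)/2$. The law $\mu_q$ has density $2^q|\Gamma(\alpha)|^2/(4\pi\Gamma(q))$. Its orthonormal polynomials are the Meixner–Pollaczek polynomials
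$$p_n(x)=i^n\sqrt{(q)_n/n!}\ {}_2F_1(-n,\alpha;q;2).$$
They satisfy $p_n(-x)=(-1)^np_n(x)$ and
$$\sum_n\sqrt{(q)_n/n!}\,p_n(x)w^n=(1+iw)^{-\alpha}(1-iw)^{\alpha-q}.$$

For complex $x$ with $|x|\le R\in\mathbb N$, the generating function gives $|p_n(x)|^2\le(q+R)_n^2/((q)_n\,n!)$. By Euler's transformation and the Chu–Vandermonde identity,
$${}_2F_1(q+R,q+R;q;z)\le\frac{(q+R)_R}{(q)_R}(1-z)^{-q-2R}\qquad(0\le z<1).$$
Hence
$$\sum_nI_n(r)\max_{|x|\le R}|p_n(x)|^2\le\frac{(q+R)_R}{(q)_R}\int_0^\infty t^{q-1}(1+t)^{2R}e^{-rt}\,dt=e^{O(R\log R)}.\tag7$$

In (6) we now have $\omega=1$ and $\chi=0$. By Plancherel's theorem for the Mellin transform, the pair with sequence $\tau(r)$ has Lebesgue density
$$\frac{|\mathcal M(x,y)|^2}{(4\pi)^2\,\Gamma(q)\,r^qI_0(r)},$$
where
$$\mathcal M=\iint u^{\alpha-1}v^{\beta-1}e^{-(u+v+uv/r)/2}\,du\,dv=2^{\alpha+\beta}\Gamma(\alpha)\Gamma(\beta)\,(r/2)^\alpha\,U(\alpha,1+\alpha-\beta,r/2).$$
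The last equality follows by integrating in $v$ and using the standard integral for $U$ [4, 13.4.4].

Since $\tau(r)\in\ell^2$, the density of this pair with respect to $\mu_q\otimes\mu_q$ is also $\sum\tau_n(r)p_n(x)p_n(y)$. Both expressions are continuous, and comparing them proves (2).

### 5.2 A criterion for extremality

Fix $r=2\zeta_0\in(0,\infty)$. We write $\lesssim$ for inequality up to a constant independent of $x,y$. Use the coordinates
$$\xi=(x+y)/4,\qquad\eta=(x-y)/4 .$$

Let $\mathcal V$ be the real vector space of kernels $H=\sum\rho_np_n(x)p_n(y)$, where $\rho$ is the moment sequence of a signed measure $\nu$ with $|\nu|\lesssim\nu_r$. Each $H\in\mathcal V$ is entire by (7), and is even in $\xi$. Its restriction to $\xi=0$, written $\check H(\eta)$, is entire of order at most one.

**Lemma 7.** *The map $H\mapsto\check H$ is injective on $\mathcal V$.*

*Proof.* Choose $x$ so that $\alpha=-R$, with $R\in\{0,1,2,\dots\}$, and put $\sigma=(1+z)/(1-z)$. Meixner's bilinear generating function [7, §2.5.2] gives
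$$\sum_nz^np_n(x)p_n(-x)=(1-z)^{-q}\sum_{l=0}^R\frac{(-R)_l^2}{l!\,(q)_l}\,(\sigma^2-1)^l\sigma^{2R-2l}.$$
The last sum has degree exactly $R$ in $\sigma^2$. So $\check H=0$ implies $\int\sigma^{2R}(1-z)^{-q}\,d\nu=0$ for all $R$.

The measure $(1-z)^{-q}|\nu|$ has an exponential moment in $\sigma$. Hence $\int\cos(s\sigma)(1-z)^{-q}\,d\nu=0$ for all real $s$. Since $\sigma\ge1$, we get $\nu=0$. ∎

For $\zeta\ge\zeta_0$ define, in terms of Whittaker's function,
$$\psi(\zeta)=\zeta^{-1/2}\,W_{\frac{1-q}2-i\xi,\ i\eta}(\zeta),\qquad K(\zeta)=|\psi(\zeta)|^2 .$$
Formula (2) becomes
$$K(\zeta)=\frac{2^qe^{-\zeta}}{\Gamma(q)}\sum_nI_n(2\zeta)p_n(x)p_n(y).\tag8$$
Thus $K_0:=K(\zeta_0)\in\mathcal V$ is a multiple of the kernel of $\tau(r)$. Moreover,
$$\check K_0=g^2,\qquad g(\eta)=\zeta_0^{-1/2}W_{(1-q)/2,\,i\eta}(\zeta_0).$$

The function $g$ is even, entire and real on the real axis. By Sturm–Liouville theory it has infinitely many zeros, all real or purely imaginary, and all simple except possibly at $0$; see Lagarias [13, §1.2 and §4].

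For imaginary $\eta$, including $\eta=0$, we have $p_n(2\eta)p_n(-2\eta)=|p_n(2\eta)|^2$. So (8) gives
$$g^2>0\quad\text{and}\quad|\check H|\lesssim g^2\qquad\text{on }i\mathbb R,\text{ for each }H\in\mathcal V.\tag9$$
The zeros of $g$ are therefore real and simple. Call them $\pm\eta_j$, with $0<\eta_1<\eta_2<\cdots$.

For small $\varepsilon\in\mathbb R^N$, put
$$g_\varepsilon(\eta)=g(\eta)\prod_{j=1}^N\frac{\eta^2-\eta_j^2-\varepsilon_j}{\eta^2-\eta_j^2}.$$
This entire function also has only real simple zeros.

**Lemma 8.** *Suppose that $H_*\in\mathcal V$ is nonnegative on $\mathbb R^2$ and that $\check H_*=g_\varepsilon^2$. Then its coefficient sequence, normalised by $\rho_0=1$, is extreme in $\mathcal L(\mu_q)$.*

*Proof.* The normalised sequence is Lancaster because $H_*\ge0$. Suppose it is the midpoint of $\rho',\rho''\in\mathcal L(\mu_q)$. By Lemma 6, these are moment sequences of positive measures on $[-1,1]$. The sum of these measures is $\lesssim\nu_r$, hence so is each of them. The kernel $H$ of $\rho'$ therefore lies in $\mathcal V$, and $0\le H\lesssim H_*$.

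It follows that $\check H/g_\varepsilon^2$ is entire and bounded on $\mathbb R$. By (9), it is bounded on $i\mathbb R$. It has order at most one, being an entire quotient of functions of order at most one. The Phragmén–Lindelöf principle in the four quadrants shows that it is bounded, and hence constant. By Lemma 7, $H$ is a multiple of $H_*$. ∎

Taking $H_*=K_0$ and $\varepsilon=0$ completes the proof of Theorem 3(b).

### 5.3 A global lower bound for $K_0$

In the rest of Section 5, a prime denotes $\zeta\,d/d\zeta$. Whittaker's equation reads
$$\psi''=(Q-\eta^2+i\xi\zeta)\psi,\qquad Q=\tfrac14\zeta^2+\tfrac12(q-1)\zeta .$$
Both $\psi$ and $\psi'$ decay exponentially as $\zeta\to\infty$. Define
$$J(\zeta)=\int_\zeta^\infty K(u)\,du,\qquad E=|\psi'|^2+(\eta^2-Q)K=\tfrac12K''+2(\eta^2-Q)K .$$
The equation gives $(\operatorname{Im}\psi'\bar\psi)'=\xi\zeta K$. Consequently
$$\operatorname{Im}(\psi'\bar\psi)=-\xi J,\qquad E'=-Q'K-2\xi^2\zeta J.\tag{10}$$
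Put
$$J_0=J(\zeta_0),\qquad E_0=E(\zeta_0),\qquad L=\int_{\zeta_0}^\infty J\,d\zeta,\qquad S=1+\xi^2+\eta^2 .$$

**Lemma 9.** *On $\mathbb R^2$ we have $\xi^2(J_0+L)\lesssim SK_0$.*

*Proof.* Let $b=\sqrt{S/(1+\xi^2)}\ge1$ and $P=b(1+\xi^2)=S/b$. For $b\zeta_0\le\zeta\le2b\zeta_0$, integrating (10) gives
$$E_0-E(\zeta)\lesssim PJ_0.$$

Fix a smooth probability density $\kappa$ with respect to $d\zeta/\zeta$, supported in $(\zeta_0,2\zeta_0)$. Integrate the term $K''$ by parts twice, and use that $Q$ is bounded below. This gives
$$\int E(\zeta)\,\kappa(\zeta/b)\,\frac{d\zeta}\zeta\lesssim S\int_{b\zeta_0}^\infty K\,\frac{d\zeta}\zeta\lesssim\frac SbJ_0 .$$
The two estimates together yield
$$E_0\lesssim PJ_0.\tag{11}$$

By (10) and (11),
$$\xi^2J_0^2\le K_0|\psi'(\zeta_0)|^2\lesssim K_0(PJ_0+K_0).$$
If $K_0\le J_0$, this gives $\xi^2J_0\lesssim PK_0$. If $J_0\le K_0$, the same bound holds because $\xi^2\le P$.

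Finally, integrate the second equation of (10) to infinity. Since $Q'/\zeta\ge(\zeta-\zeta_0-1)/2$ and $\int_{\zeta_0}^\infty(\zeta-\zeta_0)K\,d\zeta=L$, we get
$$E_0\ge(\tfrac12+2\xi^2)L-\tfrac12J_0 .$$
With (11), this gives $L\lesssim bJ_0$. Therefore
$$\xi^2(J_0+L)\lesssim b\,\xi^2J_0\lesssim bPK_0=SK_0.\qquad∎$$

### 5.4 Moving the zeros

The construction uses derivatives of squared eigenfunctions, a device from inverse spectral theory [17].

**Lemma 10.** *For each $j$ there are $F_j,G_j\in\mathcal V$ with*
$$\check F_j=\frac{g^2}{\eta^2-\eta_j^2},\qquad\check G_j=\frac{g^2}{(\eta^2-\eta_j^2)^2}.$$
*They satisfy $|F_j|+|G_j|\lesssim K_0$ outside any fixed neighbourhood of the two points $(\xi,\eta)=(0,\pm\eta_j)$.*

*Proof.* Put
$$\mathcal Tf=f'''-4Qf'-2Q'f,\qquad\langle f\rangle=\int_{\zeta_0}^\infty fK\,\frac{d\zeta}\zeta .$$
By (10), $\mathcal TK=-4\eta^2K'-4\xi^2\zeta J$. We also have
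$$f\,\mathcal TK+K\,\mathcal Tf=(fK''-f'K'+f''K-4QfK)'.$$
Suppose that $f(\zeta_0)=f'(\zeta_0)=0$, and that $f$ and its first three derivatives grow at most polynomially. Integration then gives
$$4\eta^2\langle f'\rangle+\langle\mathcal Tf\rangle=-f''(\zeta_0)K_0+4\xi^2\int_{\zeta_0}^\infty fJ\,d\zeta.\tag{12}$$

Let $\varphi_\lambda$ solve $\varphi''=(Q-\lambda)\varphi$ with $\varphi(\zeta_0)=0$ and $\varphi'(\zeta_0)=1$. At $\lambda=\eta_j^2$, put
$$\varphi=\varphi_\lambda,\qquad f_1=\varphi_\lambda^2,\qquad f_2=\partial_\lambda(\varphi_\lambda^2).$$
Then
$$\mathcal Tf_1=-4\eta_j^2f_1',\qquad\mathcal Tf_2=-4\eta_j^2f_2'-4f_1'.$$
Both functions and their first derivatives vanish at $\zeta_0$. Also $f_1''(\zeta_0)=2$ and $f_2''(\zeta_0)=0$.

We check their growth. Since $g(\eta_j)=0$, $\varphi$ is the decaying solution. Let $\vartheta$ be a second solution with $\varphi\vartheta'-\varphi'\vartheta=1$. The standard asymptotics for Whittaker's equation [4, §13.19] give
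$$\varphi^{(k)}=O(\zeta^{k-q/2}e^{-\zeta/2}),\qquad\vartheta^{(k)}=O(\zeta^{k-1+q/2}e^{\zeta/2}).$$
Variation of constants gives
$$\partial_\lambda\varphi_\lambda=\varphi\int_{\zeta_0}^\zeta\varphi\vartheta\,\frac{du}u-\vartheta\int_{\zeta_0}^\zeta\varphi^2\,\frac{du}u,$$
and both integrals are bounded. Hence $f_1^{(k)}$ and $f_2^{(k)}$ are $O(\zeta^{k-1})$. In particular $f_1,f_2,f_1',f_2'$ are bounded.

Define $F_j=-2\langle f_1'\rangle$ and $G_j=-2\langle f_2'\rangle$. These belong to $\mathcal V$ by (8), because $I_0(2\zeta)\nu_{2\zeta}\le I_0(r)\nu_r$ for $\zeta\ge\zeta_0$. They also satisfy $|F_j|+|G_j|\lesssim J_0$. By (12),
$$(\eta^2-\eta_j^2)F_j=K_0-2\xi^2\!\int_{\zeta_0}^\infty f_1J\,d\zeta,\qquad(\eta^2-\eta_j^2)G_j=F_j-2\xi^2\!\int_{\zeta_0}^\infty f_2J\,d\zeta .$$
Setting $\xi=0$ gives the stated restrictions. Lemma 9 now yields
$$(\xi^2+|\eta^2-\eta_j^2|)\,|F_j|\lesssim SK_0,\qquad(\xi^2+|\eta^2-\eta_j^2|)\,|G_j|\lesssim|F_j|+SK_0 .$$
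Away from the two points we have $S\lesssim\xi^2+|\eta^2-\eta_j^2|$, and the lemma follows. ∎

**Proof of Theorem 3(c).** Expand in partial fractions:
$$\frac{g_\varepsilon^2}{g^2}=1+\sum_{j=1}^N\left(\frac{a_j(\varepsilon)}{\eta^2-\eta_j^2}+\frac{b_j(\varepsilon)}{(\eta^2-\eta_j^2)^2}\right).$$
The coefficients are polynomials in $\varepsilon$ that vanish at $0$. Put
$$K^\varepsilon=K_0+\sum_{j=1}^N\big(a_j(\varepsilon)F_j+b_j(\varepsilon)G_j\big)\in\mathcal V .$$
Then $\check K^\varepsilon=g_\varepsilon^2$. We claim that $K^\varepsilon\ge0$ on $\mathbb R^2$ for small $\varepsilon$.

At each of the $2N$ points $(0,\pm\eta_j)$ we have $K_0=0$, while $J_0$ is continuous and positive. So Lemma 9 gives $\partial_\xi^2K_0>0$ at these points. Choose closed rectangles centred at them on which $\partial_\xi^2K_0>0$.

For small $\varepsilon$, the kernel $K^\varepsilon$ is convex and even in $\xi$ on these rectangles. There,
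$$K^\varepsilon(\xi,\eta)\ge K^\varepsilon(0,\eta)=g_\varepsilon(\eta)^2\ge0 .$$
Outside the rectangles, Lemma 10 gives $K^\varepsilon\ge K_0/2\ge0$ for small $\varepsilon$. This proves the claim.

By Lemma 8, each normalised $K^\varepsilon$ is extreme. It depends continuously on $\varepsilon$, and its zeros on $\xi=0$ determine $\varepsilon$. This embeds a closed $N$-cube in the set of extreme points.

For $N=1$ we have $K^\varepsilon=K_0-2\varepsilon F_1+\varepsilon^2G_1$, so
$$K^{3\varepsilon}+3K^{-\varepsilon}=K^{-3\varepsilon}+3K^{\varepsilon}.$$
Thus one Lancaster law has two different decompositions into extreme points, and $\mathcal L(\mu_q)$ is not a simplex. ∎

## 6. Griffiths's question

Take type (I) with $d\ge2$ and $\theta_i=\theta p_i$, where now $\theta>0$ is a scalar and $(p_i)$ is a probability vector. Griffiths [9, Theorem 5] studies eigenvalues $\rho_{\mathbf n}$ on the multivariate Meixner polynomials, $\mathbf n=(n_0,\dots,n_{d-1})$, that define a probability law for *every* $q>0$. He shows that they are moments of a random parameter. He also shows that a certain inequality on this parameter, holding almost surely, is sufficient, and he leaves its necessity open.

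For $(z,w)\in(0,1]^2$, the eigenvalues $z^{|\mathbf n|}w^{|\mathbf n|-n_0}$ come from a single value of his parameter. For that value his inequality reads
$$w\,(1+\theta(1-z))\le1.\tag{13}$$
If $z$ and $w$ are independent and uniform, then (13) fails with positive probability. Moments determine the law of the parameter, so the next theorem shows that the condition is not necessary.

**Theorem 4.** *If $\theta\le1/10$, then the eigenvalues*
$$\rho_{\mathbf n}=\frac1{(|\mathbf n|+1)(|\mathbf n|-n_0+1)}$$
*define a probability law for every $q>0$.*

*Proof.* Let $S=\sum p_is_i$, $T=\sum p_it_i$ and $W=\sum p_is_it_i$. Put
$$A=1+\theta-\theta W,\qquad B=1+\theta-\theta S,\qquad C=1+\theta-\theta T .$$
By [9, §4.2], the candidate probability generating function is the average over $z,w$ of
$$\big[BC-z\theta(1+\theta)(1-S)(1-T)-zw\theta(W-ST)\big]^{-q}.$$
This is $(zA+(1-z)BC)^{-q}$ with $W$ replaced by $wW+(1-w)ST$. It suffices to show that the average has nonnegative Taylor coefficients in $W,S,T$. Convergence beyond $s_i=t_i=1$ then follows from Pringsheim's theorem.

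The substitution $z=bC/(1-b+bC)$ gives
$$\int_0^1(zA+(1-z)BC)^{-q}\,dz=\int_0^1F_b(T)\,(bA+(1-b)B)^{-q}\,db,$$
where
$$F_b(T)=C^{1-q}(1-b+bC)^{q-2}=F_b(0)\,(1-cT)^{1-q}(1-c_bT)^{q-2}.$$
Here $c=\theta/(1+\theta)$ and $c_b=b\theta/(1+b\theta)\le c$. The coefficient of $W^kS^iT^j$ in this integral is therefore
$$a_{k,i,j}=\gamma_{k+i}\,\mathbb E\big([T^j]F_b\big),\qquad b\sim\mathrm{Beta}(k+1,i+1),\qquad\gamma_n=\frac{(q)_nc^n}{(1+\theta)^q(n+1)!}.$$
Averaging over $w$ replaces $W^k$ by $(k+1)^{-1}\sum_{l=0}^kW^{k-l}(ST)^l$. The final coefficients are thus
$$\tilde a_{k,i,j}=\sum_{l=0}^{\min(i,j)}\frac{a_{k+l,\,i-l,\,j-l}}{k+l+1}.$$

If $q\ge1$, then $\log(F_b/F_b(0))$ has nonnegative coefficients. So every $a_{k,i,j}$ is nonnegative, and we are done.

If $q<1$, then
$$F_b(0)\ge(1+\theta)^{-2}F_0(0),\qquad\big|[T^h]F_b\big|\le F_0(0)\binom{h+2}2c^h .$$
By symmetry in $S$ and $T$, assume $j\le i$. Separate the term $l=j$ and put $h=j-l$ in the other terms. Since $(k+j+1)/(k+j-h+1)\le h+1$,
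$$\frac{(k+j+1)\,\tilde a_{k,i,j}}{\gamma_{k+i}F_0(0)}\ge\frac1{(1+\theta)^2}-\sum_{h\ge1}(h+1)\binom{h+2}2c^h=\frac1{(1+\theta)^2}+1-(1+3\theta)(1+\theta)^3 .$$
The right side decreases in $\theta$ and exceeds $0.09$ at $\theta=1/10$. ∎

The passage from discrete to continuous time in Corollary 2 follows Bochner's method [1].
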